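# Model averaging dominates the full model for a single focus parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study model averaging for one coefficient in linear and spline-based additive partial linear models with normal errors. With a fixed design, no estimator of a scalar focus parameter improves uniformly on the full model. We show that this changes when the regressor of interest is random, even if its dependence on the other regressors is unknown. For a conditionally normal regressor, the least squares estimator of its coefficient is admissible if and only if the model has at most two regressors. For a large class of designs and exponentially many submodels, we construct a model average whose finite-sample mean squared error is below that of the full model at every parameter value. The associated confidence interval is always shorter than the usual $t$-interval and has higher coverage probability at every parameter value. With $q$ exploratory variables and sparse effects, the relative gain is of order $q/n$, and this order cannot be improved. An explicit two-model version recovers about 48% of the variance gap between the full and narrow models when the exploratory variables are irrelevant.

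## 1. Introduction

Additive partial linear models describe the effect of a variable of interest by one coefficient and adjust flexibly for other covariates. Once the additive components are represented by splines, the model is a linear regression with many columns. Some of these are certain to be needed and the others are exploratory. Keeping all of them inflates the variance of the coefficient of interest, while dropping some may cause bias.

The focused information criterion [FIC, Claeskens and Hjort (2003)] and frequentist model averaging [FMA, Hjort and Claeskens (2003)] address this trade-off for a given focus parameter; see Claeskens and Hjort (2026) for a review. Zhang and Liang (2011) developed both for generalized additive partial linear models. They had two aims: smaller mean squared error, and confidence intervals with better coverage. In their simulations, averaging often beat the full model on both counts. It is natural to ask whether such gains can be guaranteed.

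For a scalar focus, the existing theory suggests that they cannot. With a fixed design, and in the local misspecification limit on which the FIC rests, the full-model estimator is admissible [Blyth (1951)]. A gain near a submodel must then be paid for elsewhere, and one can only choose the price [Armstrong, Kline and Sun (2025)]. Stein-type domination needs a focus of effective dimension greater than two [Hansen (2016)]. Intervals meet the same obstacle. The standard FMA interval is asymptotically the full-model interval [Wang and Zhou (2013)], and the usual interval has admissibility properties of its own [Joshi (1966), Kabaila, Giri and Leeb (2010)].

These arguments treat the design as fixed. With random regressors, Stein (1960) proved admissibility of least squares in simple regression and inadmissibility for a vector of three or more slopes. Brown (1990) discovered that the estimator of the intercept alone is inadmissible when at least two covariates are normal with known mean. Spiess (2017) improved on least squares for a treatment that is independent of normal controls. In both cases the population regression of the focus regressor on the other regressors is known, so there is no unknown confounding. To the best of our knowledge, no domination result for a scalar focus is available without such knowledge.

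In this article we show that this knowledge is not needed, and that both aims can be met in finite samples. The bias of a submodel is bounded by a product of two quantities: how much the omitted variables explain of the focus regressor, and how much they explain of the response. Such bounds are familiar from sensitivity analysis [Cinelli and Hazlett (2020), Li and Müller (2021)], and the same product structure underlies double selection [Belloni, Chernozhukov and Hansen (2014)]. Those methods assume a bound or assume sparsity. We instead estimate the bound, using statistics that are conditionally independent of the full-model estimator. This works because a random regressor cannot line up exactly with a fixed vector of omitted effects. Our use of fitted sums of squares as one-sided information goes back to Stein (1964). Giving a small weight to a second, independent estimator follows Brown and Cohen (1974), whose second estimator is unbiased.

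Section 2 sets out the model and determines when least squares is admissible. Section 3 gives the model average estimator, its confidence interval and a matching bound on the possible gain. Section 4 gives a version with explicit constants, and Section 5 discusses limitations. Conditions and proofs are in the Appendix.

## 2. Model framework and estimation

Let $Y,Z\in R^n$ satisfy
$$Y=\beta Z+X\gamma+\sigma\varepsilon,\qquad Z=X\zeta+\omega V. \tag{2.1}$$
Here $\varepsilon\sim N(0,I)$ is independent of $V$, and $V$ has independent standardized coordinates. The focus parameter is the scalar $\beta$. All of $\beta,\gamma,\zeta,\sigma>0$ and $\omega>0$ are unknown and unrestricted.

The $n\times p$ matrix $X$ has full rank and is otherwise arbitrary. We treat it as fixed, so the results also hold conditionally on a random $X$. Its *certain* columns may include an intercept and spline bases for additive components. Its remaining $q$ columns are *exploratory*.

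Let $P$ be the projection onto the column space of $X$, and put $\nu=n-p$. Define
$$G=\|(I-P)Z\|^2,\qquad \widehat\beta=\frac{Z^{\mathrm T}(I-P)Y}{G},\qquad H=\|(I-P)(Y-\widehat\beta Z)\|^2 .$$
Thus $\widehat\beta$ is the full-model least squares estimator. The risk of an estimator $\delta$ is $E(\delta-\beta)^2$, with the expectation taken over both $Y$ and $Z$. Its relative gain is
$$\operatorname{gain}(\delta)=1-\frac{E(\delta-\beta)^2}{E(\widehat\beta-\beta)^2}.$$

We first consider
$$\delta_{c,\eta}=\Bigl(1-\frac{cH}{\|PY\|^2+\eta G\widehat\beta^2}\Bigr)\widehat\beta . \tag{2.2}$$

**Theorem 1.** (a) *Let $V\sim N(0,I)$ and $\nu\ge5$. Then $\widehat\beta$ is admissible if and only if $p\le1$. There is an absolute constant $\eta_0>0$ such that, whenever $p\ge2$ and $\nu\ge3$, the estimator (2.2) with $\eta=\eta_0/\nu$ and $c=2\eta/(\nu+1)$ has positive gain at every parameter value.*

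(b) *Suppose that a response and $d\ge7$ covariates are jointly normal, with unknown mean and unknown nonsingular covariance matrix, and that $n\ge d+3$ independent copies are observed. Then the least squares estimator of every nonzero linear combination of the intercept and slopes is inadmissible.*

**Remark 1.** Part (a) gives Stein's threshold of three regressors, although only one coefficient is estimated. Part (b) includes the mean response at a given covariate value. For $d\ge7$ it removes the known-mean assumption of Brown (1990).

**Remark 2.** For $p\ge5$ one can take $\eta=0$ and any $0<c<2(p-4)/\{(\nu+1)(\nu-2)\}$. The gain from (2.2) is small. We next obtain gains of first order.

## 3. Focused selection and frequentist model averaging

### 3.1. A focused criterion

A submodel $S$ keeps $Z$, the certain columns and a subset $S$ of the exploratory columns. Let $P_S$ project onto the retained columns of $X$, and put $\Pi_S=P-P_S$. Define
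$$A_S=\|\Pi_SZ\|^2,\qquad \check\beta_S=\frac{Z^{\mathrm T}\Pi_SY}{A_S},\qquad Q_S=\|\Pi_S(Y-\check\beta_SZ)\|^2 .$$
The least squares estimator in submodel $S$ is
$$\widehat\beta_S=(1-\varrho_S)\widehat\beta+\varrho_S\check\beta_S,\qquad \varrho_S=\frac{A_S}{A_S+G}.$$

Each candidate submodel is given a complexity $\ell_S$ satisfying condition (C3). For example, one may take $\ell_S=|S|\log(eq)$ and use all subsets with $\ell_S\le q/4$. Write
$$r=\frac q{q+\nu},\qquad k=\sqrt{r\nu},\qquad F^Z_S=\frac{A_S/q}{G/\nu},\qquad F^Y_S=\frac{Q_S/q}{H/(\nu-1)} .$$
Note that $k^2\le\min(q,\nu)$. Our criterion is
$$D_S=\bigl[1+k\{(F_S^Z-1)_++\ell_S/q\}\bigr]\,\bigl[1+k\{(F_S^Y-1)_++\ell_S/q\}\bigr]. \tag{3.1}$$
Let $\widehat S$ minimize $D_S$, with ties broken by a fixed rule.

The FIC estimates the bias of submodel $S$ by $\widehat\beta_S-\widehat\beta$, which is correlated with $\widehat\beta$. Criterion (3.1) estimates only an upper bound for the squared bias, but it is independent of $\widehat\beta$ given $Z$.

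### 3.2. The estimator and its confidence interval

For a constant $0<c\le1/2$, set
$$\widehat\beta_{\rm ave}=(1-w)\widehat\beta+w\widehat\beta_{\widehat S},\qquad w=\frac{c\,\min(1,r/\varrho_{\widehat S})}{D_{\widehat S}} . \tag{3.2}$$
Let $\kappa=w\varrho_{\widehat S}$, and let $t_\alpha$ be the upper $\alpha/2$ quantile of the $t_{\nu-1}$ distribution. Define
$$\mathrm{CI}_{\rm ave}=\widehat\beta_{\rm ave}\pm\Bigl(1-\frac\kappa2\Bigr)t_\alpha\sqrt{\frac{H}{(\nu-1)G}} . \tag{3.3}$$
Since $\kappa>0$ almost surely, this interval is shorter than the usual $t$-interval.

The population counterpart of $\min_SD_S$ is
$$\mathfrak d=\min_S\Bigl\{1+\frac kq(a_S+\ell_S)\Bigr\}\Bigl\{1+\frac kq(b_S+\ell_S)\Bigr\},$$
where $a_S=\|\Pi_SX\zeta\|^2/\omega^2$ and $b_S=\|\Pi_SX\gamma\|^2/\sigma^2$. The following is our main result.

**Theorem 2.** *Assume conditions (C1)–(C3) in the Appendix, with $q\ge112$ and $\nu\ge3$. There are constants $c_0,C>0$, depending only on $\alpha\in(0,1)$ and the constant $K$ in (C2), such that for $0<c\le c_0$ and every $(\beta,\gamma,\zeta,\sigma,\omega)$,*
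$$\operatorname{gain}(\widehat\beta_{\rm ave})\ge\frac{c\,r}{C\,\mathfrak d}>0,\qquad \Pr(\beta\in\mathrm{CI}_{\rm ave})\ge1-\alpha+\frac{c\,r}{C\,\mathfrak d}.$$

**Remark 3.** Suppose that $s$ exploratory variables, of unknown identity and arbitrary strength, affect $Y$ or $Z$. With the all-subsets complexities above, $\mathfrak d$ is bounded when $s\log q=O(\sqrt q)$. If $q/n$ is also bounded away from zero, the gains in risk and coverage do not vanish as $n\to\infty$. Sparsity affects only the size of the gain. Domination and valid coverage hold without it, and there is no condition on the correlations among the columns of $X$.

### 3.3. Optimality of the gain

**Theorem 3.** *Let $V\sim N(0,I)$ and $\nu\ge5$. Let $\delta$ be any estimator whose gain is nonnegative at every parameter value. For any $1\le m_1\le k$ and $m_2\ge1$, the set*
$$\{\,ka_\emptyset/q\le4m_1,\ \ kb_\emptyset/q\le8m_2\,\}$$
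*contains a parameter value at which $\operatorname{gain}(\delta)\le200\,r/(m_1m_2)$.*

If the narrow model $\emptyset$ is a candidate with $\ell_\emptyset=0$, then $\mathfrak d\le45m_1m_2$ throughout this set. So (3.2) attains the best possible order of guaranteed gain on all these sets at once.

**Remark 4.** For fixed $q$ we have $r=O(1/n)$. The gain guaranteed by Theorem 2 therefore disappears in the local misspecification limit, in agreement with the admissibility of the full model there.

## 4. An estimator with explicit constants

We have not evaluated the constants in Theorem 2. For normal $V$ and two models, the calculation can be made explicit. Write $A=A_\emptyset$ and $Q=Q_\emptyset$, and set
$$\lambda=\sqrt{1+k^2/4},\qquad h(x)=\frac1{1+\lambda(x-1)_+},$$
$$C_*=\frac{16\lambda^2(q+\nu-6)(q-1)}{(\nu-3)(q-1-2\lambda)(q-3-2\lambda)} .$$
Define $\widehat\beta_*=(1-w_*)\widehat\beta+w_*\widehat\beta_\emptyset$, where
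$$w_*=\frac2{1+C_*}\;h\Bigl(\frac{(\nu-2)A}{(q+1)G}\Bigr)\;h\Bigl(\frac{(\nu-3)Q}{(q-3)H}\Bigr). \tag{4.1}$$

**Theorem 4.** *Let $V\sim N(0,I)$, $q\ge7$ and $\nu\ge4$. Then $\operatorname{gain}(\widehat\beta_*)>0$ at every parameter value. If $a_\emptyset=b_\emptyset=0$ and $q,\nu\to\infty$, then*
$$\frac{\operatorname{gain}(\widehat\beta_*)}{r}\longrightarrow\frac45e_1^2-\frac4{25}e_2^2\approx0.477,$$
*where $e_j=E(1+N_+/\sqrt2)^{-j}$ and $N$ is standard normal.*

At these parameter values the narrow model has gain $r\{1+o(1)\}$, but its risk elsewhere is unbounded. For $q=\nu$, the estimator $\widehat\beta_*$ asymptotically lowers the mean squared error there by about 24%, and it is nowhere worse than the full model.

## 5. Discussion

When the regressor of interest is random, model averaging can improve uniformly on the full model for a single focus parameter, in risk, interval length and coverage together. The effect is of first order when the number of exploratory variables is comparable to the sample size.

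The results have three limits.

1. The improvement is unconditional. Given $Z$, least squares remains admissible, as in Brown's paradox.
2. We use a linear, homoscedastic model for a continuous $Z$ given $X$. Binary treatments are not covered.
3. We use the identity link and normal errors, and we assume that the additive components lie in the chosen spline space. We have not proved a version for the general links of Zhang and Liang (2011), where the exact independence used below is unavailable.

## Appendix

### A.1. Conditions

(C1) Model (2.1) holds, $X$ has full rank, and $\varepsilon\sim N(0,I)$ is independent of $V$.

(C2) The $V_i$ are independent, with mean $0$, variance $1$, densities bounded by $K$, and $E\exp(V_i^2/K^2)\le2$.

(C3) The family of candidate submodels is nonempty, $|S|\le\ell_S\le q/4$ for each candidate, and $\sum_Se^{-\ell_S}\le2$.

We use throughout the following consequence of (C1). Given $Z$, the variables $\widehat\beta\sim N(\beta,\sigma^2/G)$, $H\sim\sigma^2\chi^2_{\nu-1}$ and $PY$ are independent. We also use that a noncentral variable $\chi^2_j(\tau)$ is distributed as $\chi^2_{j+2J}$, with $J$ Poisson of mean $\tau/2$. The letter $C$ denotes constants that may change from line to line.

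### A.2. Technical lemmas

**Lemma A.1.** *Under (C2), let $P'$ be a nonrandom orthogonal projection of rank $j\ge1$, and let $u$ be in its range. With $C$ depending only on $K$:*

(a) $\Pr\{|\,\|P'V\|^2-j\,|>C(\sqrt{jx}+x)\}\le2e^{-x}$ *for $x>0$;*

(b) $\Pr(\|u+P'V\|^2\le tj)\le(Ct)^{j/2}$ *for $t>0$;*

(c) $\Pr\{\|u+P'V\|^2\le t(q+\|u\|^2)\}\le(Ct)^{q/8}$ *for $q/2\le j\le q$ and $0<t\le1/8$.*

*Proof.* Part (a) is the Hanson–Wright inequality [Rudelson and Vershynin (2013)]. By Theorem 1.1 of Rudelson and Vershynin (2015), the density of $P'V$ on the range of $P'$ is at most $(C_0K)^j$ for an absolute $C_0$. Multiplying by the volume of a ball gives (b).

For (c), put $y=1+\|u\|^2/q$. By (b), the probability is at most $(Cty)^{q/4}$. If $y\ge2$, the event implies $\|P'V\|^2\ge\|u\|^2/4\ge qy/8$. By (a), its probability is then at most $2\exp(q-qy/C)$, and for $C\ge2$ this bound is trivially true when $y<2$. Take the geometric mean of the two bounds and use $\sup_{y\ge1} ye^{-4y/C}<\infty$. ∎

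**Lemma A.2.** *Let $\lambda\ge1$ and $h(x)=\{1+\lambda(x-1)_+\}^{-1}$. Let $U=\Gamma/\Gamma'$, where $\Gamma$ and $\Gamma'$ are independent standard gamma variables with shapes $a+N$ and $b$, for constants $a,b>0$ and $N\ge0$. Write $h=h(U/u)$.*

(a) *If $u=a/b$ and $a/(1+u)\le2\lambda^2$, then $N\,E\{h^2/(1+U)\}\le2\lambda\,Eh$.*

(b) *If $b>1$, $u=a/(b-1)$ and $a/(1+u)+2\le2\lambda^2$, then $N\,Eh^2\le2\lambda(1+u)\,Eh$.*

(c) *Fix $u$ and $b$, and let $\phi(s)$ be the value of $Eh$ when $\Gamma$ has shape $s$. If $s>\lambda$, then $\phi(s)\le\phi(s+1)\,s/(s-\lambda)$.*

*Proof.* The density of $U$ is proportional to $U^{a+N-1}(1+U)^{-a-N-b}$. For the bounded functions $\psi$ used below, integration by parts gives
$$N\,E\frac{\psi(U)}{1+U}=E\Bigl\{\frac{bU-a}{1+U}\,\psi(U)-U\psi'(U)\Bigr\}.$$
Put $x=U/u$. For $x>1$ we have $h'(x)=-\lambda h^2$, $(x-1)h=(1-h)/\lambda$ and $xh=h+(1-h)/\lambda\le1$.

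For (a), take $\psi=h^2$. The integrand on the right is nonpositive when $x\le1$. When $x>1$, it is at most
$$\frac a{1+u}\,\frac{h(1-h)}\lambda+2\lambda xh^3\le2\lambda h(1-h)+2\lambda h^2=2\lambda h .$$

For (b), take $\psi=(1+U)h^2$. The integrand is
$$a(x-1)h^2+2\lambda(1+U)xh^3\,1\{x>1\},$$
which is again nonpositive when $x\le1$. For $x>1$, use $1+U\le(1+u)x$ and, by convexity, $(xh)^2\le h+(1-h)/\lambda^2$. The integrand is then at most
$$(1+u)h\Bigl[\Bigl\{\frac a{1+u}+2\Bigr\}\frac{1-h}\lambda+2\lambda h\Bigr]\le2\lambda(1+u)h .$$

For (c), let $\Gamma$ have shape $s+1$, so that $\phi(s)=sE(h/\Gamma)$. The function $x^\lambda h(x)$ is nondecreasing, and hence so is $\Gamma^\lambda E(h\mid\Gamma)$. Apply Chebyshev's association inequality to this function and to $1/\Gamma$, under the gamma law of shape $s+1-\lambda$. This gives $E(h/\Gamma)\le Eh/(s-\lambda)$. ∎

### A.3. Proof of Theorem 1

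Put $T=G\widehat\beta^2$ and $D=\|PY\|^2+\eta T$. Conditionally on the design, apply Stein's identity to $\widehat\beta$ and use the first two moments of $H$. This gives
$$E(\delta_{c,\eta}-\beta)^2-E(\widehat\beta-\beta)^2=c(\nu-1)\sigma^4E\Bigl[\frac1G\Bigl\{\{c(\nu+1)+4\eta\}\frac T{D^2}-\frac2D\Bigr\}\Bigr]. \tag{A.1}$$

*Inadmissibility for $p\ge2$.* Let $s^2=\sigma^2+\beta^2\omega^2$. Since $V$ is normal, $\|PY\|^2$ is independent of $(G,T)$. It is a mixture of the laws $s^2\chi^2_j$ with $j\ge p$. The terms in (A.1) are integrable, because $\eta T\le D$ and $D^{-1}\le\|PY\|^{-3/2}(\eta T)^{-1/4}$.

Let $E^*$ denote expectation after reweighting by $1/G$. Under it $G\sim\omega^2\chi^2_{\nu-2}$, so
$$E^*T=\sigma^2+(\nu-2)\beta^2\omega^2\le(\nu-2)s^2. \tag{A.2}$$
Hence $a=\eta T/s^2$ satisfies $E^*a\le\eta_0$. Our choice of $c$ gives $c(\nu+1)+4\eta=6\eta$. It therefore suffices to prove
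$$3E^*\frac a{(\chi_j^2+a)^2}<E^*\frac1{\chi^2_j+a}\qquad\text{for all }j\ge2. \tag{A.3}$$
By Jensen's inequality, the right side is at least $E(\chi_j^2+\eta_0)^{-1}$.

For $j=2$, this lower bound tends to infinity as $\eta_0\to0$. The left side is at most $3/2$, since the density of $\chi_2^2$ is at most $1/2$.

For $j\ge3$, use $a/(x+a)^2\le a^{1/4}x^{-5/4}$. The left side is then at most $C\eta_0^{1/4}/j$ with $C$ absolute, and the right side is at least $1/(j+\eta_0)$. Thus (A.3) holds for a small absolute $\eta_0$.

Remark 2 follows from (A.1), (A.2) and the identity $E(\chi_j^2)^{-2}=E(\chi^2_j)^{-1}/(j-4)$.

*Admissibility for $p\le1$.* We use Blyth's method in the form of Brown and Hwang (1982). Suppose that $\delta$ is nowhere worse than $\widehat\beta$. Fix $\zeta=0$ and $\sigma=\omega=1$, and let $\theta=(\beta,\gamma)$, which has dimension at most two.

Let $m$ be the first column of the inverse Gram matrix of $(Z,X)$. Then $m=(1,-\widehat\zeta)^{\mathrm T}/G$, where the least squares estimator $\widehat\zeta$ is independent of $G$. Since $\nu\ge5$, we have $E\|m\|^2<\infty$.

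Take the prior density $\psi_j^2$, where $\psi_j(\theta)=\min\{1,(2-\log\|\theta\|/\log j)_+\}$. Let $\delta_j$ be the posterior mean of $\beta$. Integration by parts shows that $\delta_j-\widehat\beta$ is the posterior mean of $2m^{\mathrm T}\nabla\psi_j/\psi_j$. By Jensen's inequality,
$$\Delta_j=\int\psi_j^2\,E_\theta(\delta_j-\widehat\beta)^2\,d\theta\le4E\|m\|^2\int\|\nabla\psi_j\|^2d\theta\longrightarrow0 .$$

The excess Bayes risk of any estimator equals its integrated squared distance from $\delta_j$. Hence $\int\psi_j^2E_\theta(\delta-\delta_j)^2d\theta\le\Delta_j$, and so $\int\psi_j^2E_\theta(\delta-\widehat\beta)^2d\theta\le4\Delta_j$. Fatou's lemma gives $\delta=\widehat\beta$ almost surely at some $\theta$. All laws in the model are mutually absolutely continuous, so this holds at every parameter value.

*Part (b).* A combination of slopes alone becomes a single slope after a linear change of covariates. Part (a) then applies conditionally on the other covariates, with $p=d$.

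Any other combination is a multiple of the intercept after a shift of the covariates. In that case take $Z$ to be the vector of ones and $X$ the $n\times d$ covariate matrix, so that $\beta$ is the intercept and $\nu=n-d$. By scaling, let $\sigma=1$. Use $\delta_{c,0}$. Given $X$, the expression in braces in (A.1) has mean
$$c(\nu+1)(1+\beta^2G)M_2(\tau)-2M_1(\tau), \tag{A.4}$$
where $\tau=\|P(\beta Z+X\gamma)\|^2$ and $M_i(\tau)=E\{\chi^2_d(\tau)\}^{-i}$. Jensen's inequality gives $M_1\ge1/(d+\tau)$. The Poisson representation gives $M_2\le E\{(J+1)(J+2)\}^{-1}\le C_d/(d+\tau)^2$.

These quantities depend on $X$ only through its column space and $X\gamma$. After a linear change of covariates, we may therefore assume that their covariance is the identity, that $X\gamma$ is a multiple of the first column, and that only the first two columns have nonzero mean.

Condition on these two columns. In their orthogonal complement, the other columns span a uniformly distributed subspace of dimension $d-2$. Consequently
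$$G=G_0(1-B),\qquad \tau=\tau_0+\beta^2G_0B,\qquad B\sim\mathrm{Beta}\{(d-2)/2,\nu/2\},$$
where $G_0$ and $\tau_0\ge0$ are fixed by the conditioning. Thus (A.4) is at most
$$\frac{c(\nu+1)C_dB^{-2}-2}{d+\tau_0+\beta^2G_0}.$$
For $d\ge7$ and $\nu\ge3$, the expectation $E\{B^{-2}(1-B)^{-1}\}$ is finite. Hence (A.1) is negative for a small $c$ that depends only on $(n,d)$. ∎

### A.4. Proof of Theorem 2

By scale equivariance, take $\sigma=\omega=1$. Constants depend only on $K$ and $\alpha$. Write $\Pi=\Pi_\emptyset$, $u_S=\Pi_SX\zeta$ and $v_S=\Pi_SX\gamma$, so that $a_S=\|u_S\|^2$ and $b_S=\|v_S\|^2$.

Let $\Pi_S^\circ$ project onto the part of the range of $\Pi_S$ orthogonal to $v_S$. Put $A_S^\circ=\|\Pi_S^\circ Z\|^2$ and $a_S^\circ=\|\Pi_S^\circ u_S\|^2$. Define the nonrandom quantities
$$\bar b_S=b_S\frac{q+a_S^\circ}{q+a_S},\qquad d_S=\Bigl\{1+\frac kq(a_S+\ell_S)\Bigr\}\Bigl\{1+\frac kq(\bar b_S+\ell_S)\Bigr\},\qquad d_*=\min_Sd_S .$$
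Since $\bar b_S\le b_S$, we have $d_*\le\mathfrak d$. It suffices to prove the theorem with $d_*$ in place of $\mathfrak d$.

*Step 1: simultaneous control of the noise.* Let $L_S$ be the span of $u_S$, $v_S$ and the range of $\Pi-\Pi_S$. Let $L'_S$ be the span of $L_S$ and $\Pi_SZ$. Both have dimension at most $\ell_S+3$. Let $\Xi\ge1$ be the smallest number for which the following hold.

(i) Each of the following is at most $\Xi$:
$$k\Bigl|\frac{\|\Pi V\|^2}q-1\Bigr|,\quad k\Bigl|\frac{\|\Pi\varepsilon\|^2}q-1\Bigr|,\quad k\Bigl|\frac G\nu-1\Bigr|,\quad k\Bigl|\frac H{\nu-1}-1\Bigr|,\quad \frac G\nu,\quad\frac H{\nu-1},\quad\frac{(V^{\mathrm T}\Pi\varepsilon)^2}q .$$

(ii) For all $S$, $\|P_{L_S}V\|^2+\|P_{L_S'}\varepsilon\|^2\le\Xi(\ell_S+1)$.

(iii) For all $S$, both $A_S/(q+a_S)$ and $A_S^\circ/(q+a_S^\circ)$ lie in $[\Xi^{-1},\Xi]$.

We claim that
$$E\,\Xi^{13}\le C. \tag{A.5}$$

For (i), use Lemma A.1(a), the bound $k^2\le\min(q,\nu)$, and the conditional normality of $V^{\mathrm T}\Pi\varepsilon$ given $V$.

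For (ii), apply Lemma A.1(a) with $x=\ell_S+t$, conditionally on $Z$ in the case of $\varepsilon$. Summing over $S$ by (C3) gives an exponential tail in $t$.

The upper bounds in (iii) follow from $A_S\le2a_S+2\|\Pi V\|^2$ and its analogue for $A_S^\circ$. For the lower bounds, there are at most $2e^{q/4}$ submodels, and the projections have rank at least $q/2$. By Lemma A.1(c), the probability that some ratio is below $t\le1/8$ is at most $(Ct)^{q/8}$. Since $q/8\ge14$, (A.5) follows.

By (A.5) and Lemma A.1(b), there is a constant $C_1$ such that the event
$$\mathcal A=\{\Xi\le C_1,\ G/\nu\ge1/C_1,\ H/(\nu-1)\ge1/C_1\}$$
has probability at least $1/2$. Lemma A.1(b) and $\nu\ge3$ also give $E(1/G)\le C/\nu$.

*Step 2: the criterion tracks $d_S$.* Expand
$$A_S=a_S+2u_S^{\mathrm T}V+\|\Pi V\|^2-\|(\Pi-\Pi_S)V\|^2 .$$
Since $|2u_S^{\mathrm T}V|\le a_S/2+2\|P_{L_S}V\|^2$, property (ii) gives
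$$\bigl|A_S-a_S-\|\Pi V\|^2\bigr|\le a_S/2+3\Xi(\ell_S+1). \tag{A.6}$$

Next, $Q_S=\|M_S(v_S+\varepsilon)\|^2$, where $M_S$ projects onto the part of the range of $\Pi_S$ orthogonal to $\Pi_SZ$. The squared sine of the angle between $v_S$ and $\Pi_SZ$ is $A_S^\circ/A_S$. Hence $\tau_S=\|M_Sv_S\|^2=b_SA_S^\circ/A_S$, and (iii) gives
$$\Xi^{-2}\bar b_S\le\tau_S\le\Xi^2\bar b_S. \tag{A.7}$$
Both $M_Sv_S$ and the range of $\Pi-M_S$ lie in $L_S'$. The argument for (A.6) therefore gives
$$\bigl|Q_S-\tau_S-\|\Pi\varepsilon\|^2\bigr|\le\tau_S/2+3\Xi(\ell_S+1). \tag{A.8}$$

From (A.6), (i) and $k\le q$,
$$\frac{ka_S}{2q}\le k\Bigl(\frac{A_S}q-\frac G\nu\Bigr)+5\Xi+3\Xi\frac{k\ell_S}q\le5\Xi\bigl[1+k\{(F_S^Z-1)_++\ell_S/q\}\bigr].$$
By (A.8), the same bound holds with $(\tau_S,F_S^Y)$ in place of $(a_S,F_S^Z)$. Together with (A.7), this yields
$$d_S\le C\,\Xi^4D_S\qquad\text{for all }S. \tag{A.9}$$

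On $\mathcal A$, the upper bounds in (A.6)–(A.8) give $D_S\le Cd_S$ for all $S$, and hence $D_{\widehat S}\le Cd_*$. Also, $A_S\ge q/C_1$ and $G\le C_1\nu$ on $\mathcal A$, so $\varrho_S\ge r/C_1^2$. Since $\kappa=c\min(\varrho_{\widehat S},r)/D_{\widehat S}$,
$$\kappa\ge\frac{cr}{Cd_*}\qquad\text{on }\mathcal A. \tag{A.10}$$

*Step 3: the error of $\check\beta_S$.* We have
$$A_S(\check\beta_S-\beta)=u_S^{\mathrm T}v_S+V^{\mathrm T}v_S+u_S^{\mathrm T}\varepsilon+V^{\mathrm T}\Pi\varepsilon-V^{\mathrm T}(\Pi-\Pi_S)\varepsilon .$$
By (i) and (ii), the square of the right side is at most
$$5\Xi^2\{(a_S+\ell_S+1)(b_S+\ell_S+1)+q\}.$$
By (iii), $A_S^2\ge q(q+a_S)/\Xi^2$. Moreover, $b_S/(q+a_S)\le\bar b_S/q$ and $k^2\le q$. It follows that
$$k^2(\check\beta_S-\beta)^2\le10\,\Xi^4d_S\qquad\text{for all }S .$$
Combine this with (A.9), $\kappa\le cr/D_{\widehat S}$ and $k^2=r\nu$. Writing $\xi=\kappa(\check\beta_{\widehat S}-\beta)$, we obtain
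$$\xi^2\le\frac{Cc^2r\,\Xi^{12}}{\nu d_*}.$$
By (A.5) and $G\le\nu\Xi$,
$$E\xi^2\le\frac{Cc^2r}{\nu d_*},\qquad E(G\xi^2)\le\frac{Cc^2r}{d_*}. \tag{A.11}$$

*Step 4: risk.* By (3.2),
$$\widehat\beta_{\rm ave}-\beta=(1-\kappa)(\widehat\beta-\beta)+\xi .$$
Both $\kappa$ and $\xi$ are functions of $(Z,PY,H)$. Given these variables, $\sqrt G(\widehat\beta-\beta)$ is standard normal. Thus (A.10) and (A.11) give
$$E(\widehat\beta-\beta)^2-E(\widehat\beta_{\rm ave}-\beta)^2=E\frac{2\kappa-\kappa^2}G-E\xi^2\ge\frac{r}{\nu d_*}\Bigl(\frac cC-Cc^2\Bigr).$$
Take $c_0$ small and divide by $E(1/G)\le C/\nu$. This proves the first assertion.

*Step 5: coverage.* Let $N$ be standard normal with density $\varphi$, and put $\Psi(x,y)=\Pr(|N+y|\le x)$. This function is even in $y$, and $|\partial_y^2\Psi|\le2\max|\varphi'|<1/2$. Hence $\Psi(x,y)\ge\Psi(x,0)-y^2/4$.

Put $\rho=t_\alpha\sqrt{H/(\nu-1)}$. Since $\kappa\le1/2$, the coverage probability of (3.3) given $(Z,PY,H)$ satisfies
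$$\Psi\Bigl(\rho\,\frac{1-\kappa/2}{1-\kappa},\ \frac{\sqrt G\,\xi}{1-\kappa}\Bigr)\ge\Psi\{\rho(1+\kappa/2),0\}-G\xi^2\ge\Psi(\rho,0)+\kappa\rho\,\varphi(2\rho)-G\xi^2 .$$

Now $E\Psi(\rho,0)=1-\alpha$. On $\mathcal A$, the variable $\rho$ lies in a compact subset of $(0,\infty)$ that depends only on $K$ and $\alpha$. By (A.10) and (A.11), the coverage probability is at least $1-\alpha+(c/C-Cc^2)r/d_*$. Decreasing $c_0$ if necessary completes the proof. ∎

### A.5. Proof of Theorem 3

Fix $\sigma=\omega=1$. Put $s_i=m_i/k$ and $L^2=s_1s_2/(1+s_1)$. Give $\beta$ the prior density $L^{-1}\cos^2\{\pi\beta/(2L)\}$ on $[-L,L]$, whose Fisher information is $\pi^2/L^2$.

Given $\beta$, let the $p$ pairs of coordinates of $(EZ,EY)$, in an orthonormal basis of the column space of $X$, be independent centered normal vectors with covariance
$$\begin{pmatrix}s_1&-\beta\\-\beta&s_2-\beta^2\end{pmatrix}.$$
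This matrix is nonnegative definite because $|\beta|\le L$. The noise in each pair has covariance
$$\begin{pmatrix}1&\beta\\\beta&1+\beta^2\end{pmatrix}.$$
The sum of the two matrices does not depend on $\beta$. Hence, under this prior, $(PZ,PY)$ is independent of $\beta$ and the residual vectors jointly.

Given $(I-P)Z$, the remaining data have Fisher information $G$ for $\beta$. The van Trees inequality bounds the Bayes risk below by the reciprocal of the sum of the data and prior informations [Gill and Levit (1995)]. The Bayes risk is thus at least $E(G+\pi^2/L^2)^{-1}$. Since $s_1\le1$, the prior mean of $\operatorname{gain}(\delta)$ is at most
$$\frac{\pi^2}{L^2}\,\frac{EG^{-2}}{EG^{-1}}=\frac{\pi^2}{L^2(\nu-4)}\le\frac{2\pi^2r\nu}{(\nu-4)m_1m_2}\le\frac{10\pi^2r}{m_1m_2}.$$

Each coordinate of $X\gamma=EY-\beta EZ$ has conditional prior variance $s_2+\beta^2(1+s_1)\le2s_2$. So the prior means of $a_\emptyset$ and $b_\emptyset$ are at most $qs_1$ and $2qs_2$. By Markov's inequality, the set in the theorem has prior probability at least $1/2$. The gain is nonnegative everywhere, so at some point of this set it is at most $20\pi^2r/(m_1m_2)<200r/(m_1m_2)$. ∎

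### A.6. Proof of Theorem 4

Take $\sigma=\omega=1$ and drop the subscript $\emptyset$. Note that $2\lambda\le\sqrt{q+4}<q-3$. Write (4.1) as $w_*=cfg$, where $c=2/(1+C_*)$ and $f,g$ are the two factors involving $h$.

Let $B$ be the squared sine of the angle between $\Pi Z$ and $v=\Pi X\gamma$. If $v=0$, use any fixed direction in the range of $\Pi$. Given $Z$, the four variables $\widehat\beta$, $H$,
$$\check\beta\sim N(\beta+Z^{\mathrm T}v/A,\,1/A)\quad\text{and}\quad Q\sim\chi^2_{q-1}(bB)$$
are independent. Since $\widehat\beta_*=(1-w_*\varrho)\widehat\beta+w_*\varrho\check\beta$, a direct calculation gives
$$E(\widehat\beta_*-\beta)^2-E(\widehat\beta-\beta)^2=E\Bigl[\frac\varrho G\bigl\{w_*^2+w_*^2(1-\varrho)b(1-B)-2w_*\bigr\}\Bigr]. \tag{A.12}$$
We shall prove that
$$E\Bigl\{\frac\varrho Gf^2g^2(1-\varrho)b(1-B)\Bigr\}\le C_*E\Bigl(\frac\varrho Gfg\Bigr). \tag{A.13}$$
We have $c(1+C_*)=2$, and $f^2g^2\le fg$ with strict inequality on a set of positive probability. So (A.13) makes (A.12) negative.

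*The factor $g$.* Let $g_i(l)=Eg^i$ when $Q\sim\chi^2_{q-1+2l}$. Let $\Phi_i(\tau)=Eg_i(L)$, with $L$ Poisson of mean $\tau/2$. Put $u=(q-3)/(\nu-3)$.

For $l\ge1$, apply Lemma A.2(b) with parameters $((q-3)/2,(\nu-1)/2,l)$ in place of $(a,b,N)$. Its hypothesis holds because
$$\frac{(q-3)(\nu-3)}{2(q+\nu-6)}+2\le\frac{k^2}2+2=2\lambda^2 .$$
Together with Lemma A.2(c), this gives
$$l\,g_2(l-1)\le2\lambda(1+u)\,g_1(l-1),\qquad g_1(l-1)\le\frac{q-3+2l}{q-3+2l-2\lambda}\,g_1(l).$$

The Poisson identity $\tau\Phi_2(\tau)=E\{2Lg_2(L-1)\}$ now yields
$$\tau\Phi_2(\tau)\le C_g\Phi_1(\tau),\qquad C_g=\frac{4\lambda(1+u)(q-1)}{q-1-2\lambda}. \tag{A.14}$$
Since $q-3>2\lambda$, we also have
$$\tau\Phi_1'(\tau)=E[L\{g_1(L)-g_1(L-1)\}]\ge-\lambda\Phi_1(\tau).$$
Thus $\tau^\lambda\Phi_1(\tau)$ is nondecreasing.

*The angle.* Represent the squared lengths of $\Pi Z$ along $v$ and orthogonal to $v$ as $\chi^2_{1+2J}$ and $\chi^2_{q-1+2J'}$, with $J$ and $J'$ independent Poisson variables. Condition on $(J,J')$ until (A.16) has been established, and put $J_+=J+J'$.

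Then $B\sim\mathrm{Beta}\{(q-1)/2+J',\,1/2+J\}$ is independent of $(A,G)$. The function $B^\lambda\Phi_1(bB)$ is nondecreasing, while $(1-B)/B$ is decreasing. Use (A.14), followed by Chebyshev's association inequality under the beta law whose first parameter is reduced by $\lambda$. This gives
$$E\{b(1-B)\Phi_2(bB)\}\le C_gE\Bigl\{\frac{1-B}B\Phi_1(bB)\Bigr\}\le C_g\frac{1+2J_+}{q-3-2\lambda}\,E\Phi_1(bB). \tag{A.15}$$

*The factor $f$.* Put $U=A/G$. Then $1-\varrho=1/(1+U)$ and $\varrho/G=U/(A+G)$, and $U$ is independent of $A+G$. After reweighting by $\varrho/G$, the variable $U$ is a ratio of independent gamma variables with shapes $q/2+J_++1$ and $\nu/2-1$.

Apply Lemma A.2(a) with parameters $((q+1)/2,(\nu-2)/2,J_++1/2)$. Its hypothesis holds because $(q+1)(\nu-2)/(q+\nu-1)\le k^2+1$. We obtain
$$(1+2J_+)\,E\Bigl\{\frac\varrho G(1-\varrho)f^2\Bigr\}\le4\lambda\,E\Bigl(\frac\varrho Gf\Bigr). \tag{A.16}$$

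Combine (A.15) and (A.16), and average over $(J,J')$. Since $4\lambda C_g/(q-3-2\lambda)=C_*$, this proves (A.13).

*The limit.* Let $a_\emptyset=b_\emptyset=0$. Because $\varrho/G=1/G-1/(A+G)$, we have $E(\varrho/G)/E(1/G)=q/(q+\nu-2)$. By (A.12), the gain equals this ratio times the mean of $2w_*-w_*^2$ after reweighting by $\varrho/G$.

Under that law, the two arguments $x_1,x_2$ of $h$ in (4.1) are independent. Each $(x_i-1)/\sqrt{2/q+2/\nu}$ converges in distribution to a standard normal variable. Finally, $\lambda^2(2/q+2/\nu)\to1/2$ and $C_*\to4$, so $c\to2/5$. Since $h$ is bounded and continuous, the stated limit follows. Numerically, $e_1\approx0.841$ and $e_2\approx0.747$. ∎
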